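# Exact Critical Behavior of the Ising Model on the Edge-Dual of Random Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the ferromagnetic Ising model on the edge-dual of an uncorrelated random network, with no effective medium approximation. For degree exponent $\gamma>3$ we derive the critical equation of state and the exact amplitudes of the magnetization, susceptibility and specific heat. The exponents are those of the underlying network, contrary to what has been reported for $3<\gamma\le5$. The two networks differ instead for $2<\gamma\le3$, where the magnetization of the edge-dual decays as $T^{-(\gamma-2)}$.

## I. Introduction

On an uncorrelated random network, the critical behavior of the Ising model is set by the tail of the degree distribution, $P(k)\propto k^{-\gamma}$ [2,3]. The tree recursion behind this picture is rigorous [4], and so are the exponents of the magnetization and of the high-temperature susceptibility [5].

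Clustered networks are less well understood. Yoon et al. [6] extended the recursion to networks of motifs and found, in an effective medium approximation, that weak clustering leaves the critical behavior unchanged. Ostilli and Mendes [7] reached a similar conclusion for loops that are not themselves heterogeneous, and Herrero [8] simulated networks with added triangles. These works do not cover the critical behavior of strongly clustered networks, where the exponents of site percolation can change [9].

The edge-dual $\tilde G$ of a network $G$ is a basic example of strong clustering [10]. Its nodes are the edges of $G$, and each node of $G$ of degree $k$ becomes a clique of $k$ spins. Ramezanpour [1] studied the Ising model on $\tilde G$ in the effective medium approximation. He reported new critical behavior for $3<\gamma\le5$ and left $\gamma\le3$ aside. To our knowledge this is the only determination of these exponents.

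Here we treat every $\gamma>2$ without approximation. Table I summarizes the outcome, and every entry is derived with its amplitude. Seven of the eight entries of [1] for $3<\gamma\le5$ have to be replaced. We also show that the critical temperature diverges faster than exponentially in $1/(\gamma-3)$.

| | Magnetization, $H=0$ | Magnetization, $\tau=0$ | Singular specific heat, $\tau>0$ | Susceptibility |
|---|---|---|---|---|
| $\gamma>5$ | $\tau^{1/2}$ | $H^{1/3}$ | jump | $\lvert\tau\rvert^{-1}$ |
| $\gamma=5$ | $(\tau/\ln\frac1\tau)^{1/2}$ $[\tau^{1/2}]$ | $(H/\ln\frac1H)^{1/3}$ | $1/\ln\frac1\tau$ $[\ln\tau]$ | $\lvert\tau\rvert^{-1}$ $[1/(\tau\ln\tau)]$ |
| $3<\gamma<5$ | $\tau^{1/(\gamma-3)}$ $[\tau^{1/2}]$ | $H^{1/(\gamma-2)}$ $[H^{(8-\gamma)/9}]$ | $\tau^{(5-\gamma)/(\gamma-3)}$ $[\tau^{(\gamma-5)/2}]$ | $\lvert\tau\rvert^{-1}$ $[\tau^{(3-\gamma)/2}]$ |
| $2<\gamma\le3$ | $T^{-(\gamma-2)}$ as $T\to\infty$ | | | |

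*Table I. Critical behavior on $\tilde G$, with $\tau=1-T/\tilde T_c$. Square brackets give the result of [1] where it differs.*

Section II collects estimates for one clique. Section III gives the exact recursion and the critical temperature. Section IV treats $\gamma>3$, Sec. V treats $2<\gamma\le3$, and Sec. VI concludes.

We set $J=1$, $K=1/T$, $H=h/T\ge0$ and $\eta=\tanh H$. The symbol $\sim$ means that a ratio tends to 1, and $\asymp$ that it stays between positive constants.

## II. Ising Model on a Single Clique

We use three standard inequalities for ferromagnets.

- **Griffiths [11].** Averages of spin products are nonnegative and increase with the couplings and with nonnegative fields.
- **GHS [12].** The covariance $\langle S_iS_j\rangle-\langle S_i\rangle\langle S_j\rangle$ decreases with nonnegative fields.
- **Lebowitz [13].** At zero field the connected four-point function is nonpositive. By Aizenman's random current formula it is strictly negative on a connected graph.

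Consider a clique of $k=n+1$ spins $S_0,\dots,S_n$, and denote zero-field averages by $\langle\cdot\rangle_0$. After a Gaussian transformation the spins are independent with mean $\theta=\tanh\phi$, where $\phi$ has density proportional to $e^{-\phi^2/2K}\cosh^k\phi$. For even $r\le k$ the $r$-spin correlation is thus $\rho_r=\langle\theta^r\rangle_0$. We write $a=a_n=\rho_2$ and $b=b_n=\rho_4$.

Apply the field $\operatorname{artanh}t_j$ to $S_j$, for $j=1,\dots,n$ and $0\le t_j\le1$. The magnetization of $S_0$ is

$$M=M_n(t)=\frac{\langle\theta\prod_j(1+\theta t_j)\rangle_0}{\langle\prod_j(1+\theta t_j)\rangle_0}=\frac{ae_1+be_3+\cdots}{1+ae_2+be_4+\cdots},\tag{1}$$

where $e_r$ are the elementary symmetric polynomials of the $t_j$. The denominator $Z$ is at least 1. It is at most $\exp(e_2)$, and at most $\prod_{i\ne j}(1+t_i)$ for each $j$.

Let $\mu$ and $q$ be the values of $\langle S_0\rangle=\langle S_1\rangle$ and $\langle S_0S_1\rangle$ at $t_1=0$, and put $v=q-\mu^2$. We write $\mu_j,v_j$ when $j$ plays the role of 1. Then

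$$M=\frac{\mu+qt_1}{1+\mu t_1},\qquad \partial_1M=\frac{v}{(1+\mu t_1)^2}.\tag{2}$$

By Griffiths and GHS, $\partial_1M$ decreases in every argument. Also $q\ge a$, so

$$0\le a-v\le\mu^2,\qquad \max(0,a-3\mu)\le\partial_1M\le v\le a .$$

In particular $M(st)$ is concave in $s$, and $M\le ae_1$.

For independent $t_j$ with mean $y$, the bound $M\ge ae_1/Z$ and Jensen's inequality give

$$nay(1+y)^{1-n}\le\mathbb EM\le\min(1,nay).\tag{3}$$

The same holds for $\mu$, with $n-1$ in place of $n$ and the same $a$. Expanding the product in $1-q=\langle(1-\theta^2)\prod_{j\ge2}(1+\theta t_j)\rangle_0/Z$ gives $1-q\ge(1-a)/Z$, where $Z$ is taken at $t_1=0$. Hence

$$0\le q-a\le(1-a)e_2 .\tag{4}$$

Large cliques are frozen. A configuration in which $i\le k/2$ spins oppose the rest has weight at most $e^{-Kki}$ relative to a ground state. The excited states therefore have total relative weight at most $\exp(ke^{-Kk})-1$. Each $K$-derivative costs at most a factor $k^2$, and even spin products equal 1 in both ground states. So, for $K$ in a compact subset of $(0,\infty)$ and all even $r\le k$,

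$$1-\rho_r,\quad\frac{|\partial_K\rho_r|}{\rho_r},\quad\frac{|\partial_K^2\rho_r|}{\rho_r}\ \le\ \omega_n:=Ce^{-\kappa n}\tag{5}$$

for some $C,\kappa>0$. It follows that $0\le\partial_KM\le2\omega_nM$.

We also need two bounds that are uniform in $K$:

$$a\ge1-\frac2{Kk},\qquad a\le2K\ \text{ if }Kn\le\tfrac12 .\tag{6}$$

The first follows from convexity of the log partition function in $K$, which gives $K\binom k2a\ge K\binom k2-n\ln2$. For the second, put $\Sigma=S_1+\dots+S_n$. Then $na=\langle\Sigma\tanh K\Sigma\rangle_0\le Kn[1+(n-1)a]$.

## III. Ising Model on the Edge-Dual of Random Networks

### A. General Arguments

Let $\langle k\rangle<\infty$. We assume that, as the size of $G$ grows, the neighborhood of a random edge converges in probability to two independent branching trees. Their offspring number is $n=k-1$, with $k$ drawn from $\Pi(k)=kP(k)/\langle k\rangle$. This holds for the configuration model with loops and multiple edges erased. From now on $\mathbb E$ averages over these trees, and $\nu=\mathbb En=\langle k(k-1)\rangle/\langle k\rangle$.

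Let $t$ be the magnetization of a spin when only one of its two branches is kept. Summing over the branch gives

$$t=\eta\oplus M_n(t_1,\dots,t_n),\qquad x\oplus x':=\frac{x+x'}{1+xx'},\tag{7}$$

where the $t_j$ are independent copies of $t$. This is the exact recursion of [1,6] in different variables.

To justify it on $\tilde G$ we compare boundary conditions, as in [4]. By Griffiths, local correlations lie between those obtained with $t=0$ and with $t=1$ at depth $\ell$. Call the resulting messages $t^-$ and $t^+$. If $t_j^-\ge st_j^+$ for all $j$, concavity gives

$$t^-\ge st^++(1-s)\eta\ge[s+(1-s)\eta]\,t^+ .$$

Hence $t^+-t^-\le(1-\eta)^\ell$ at the root, and for $H>0$ the limit exists and is unique. By $H=0$ we always mean the limit $H\downarrow0$ taken afterwards.

The magnetization and the energy above the ground state, per spin, converge to

$$\tilde m=\mathbb E[t\oplus M],\qquad\tilde u=\mathbb E[n(1-\langle S_0S_1\rangle)].\tag{8}$$

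In $\tilde m$, the variables $t$ and $M$ come from the two independent branches. In $\tilde u$, all $k$ spins of the clique receive independent messages. The energy converges because $n(1-\langle S_0S_1\rangle)\le2/K$, by (6). We define $\tilde\chi=\partial_H\tilde m$ and $\tilde C=-K^2\partial_K\tilde u$.

### B. The Critical Temperature

Put $y=\mathbb Et$, so that $y\le\tilde m\le2y$, and define

$$\lambda(K)=\mathbb E[na_n].$$

Suppose $H=0$ and $y>0$. Then $y=\mathbb EM\le\lambda y$, and by (2) the inequality is strict if $n\ge2$ has positive probability. Otherwise $\lambda<1$. So $y=0$ whenever $H=0$ and $\lambda\le1$.

Conversely, $y\ge\mathbb EM$ and (3) give

$$\mathbb E[na_n(1+y)^{1-n}]\le1\qquad\text{whenever }y>0 .\tag{9}$$

If $\lambda>1$, this keeps $y$ away from zero as $H\downarrow0$.

The ordered phase is therefore exactly $\lambda>1$, which confirms the criterion of [1]. If $\nu=\infty$, then $\lambda=\infty$ at all temperatures by (6). If $1<\nu<\infty$, then $\lambda$ is twice continuously differentiable by (5), and $\lambda'>0$ by Griffiths. There is then a unique $K_c=1/\tilde T_c$ with $\lambda(K_c)=1$, and

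$$\lambda-1\sim\Lambda\tau,\qquad\Lambda:=K_c\lambda'(K_c).$$

Moreover $y\to0$ as $(K,H)\to(K_c,0)$. Indeed $y$ is a decreasing limit of the continuous functions $\mathbb Et^+$, and it vanishes at $(K_c,0)$.

Reference [1] estimates $\tilde T_c$ to be of order $\nu$ when it is large. This fails for power-law tails. Take $P(k)\propto k^{-3-\epsilon}$ for $k\ge k_0$, so that $\Pi(k)=Bk^{-2-\epsilon}$ and $\nu=B/\epsilon+O(1)$.

By (6), the degrees $k\le1/(2K)$ contribute $O(K\ln\frac1K)$ to $\lambda$. For larger degrees, $|na_n-k|\le3/K$. Summing gives $\lambda=BK^\epsilon[1/\epsilon+O(1)]$, uniformly for small $K$ and $\epsilon$. Thus $\tilde T_c^{\,\epsilon}=\nu[1+O(\epsilon)]$, that is,

$$\tilde T_c\asymp\nu^{1/(\gamma-3)}\qquad(\gamma\downarrow3).\tag{10}$$

On $G$ itself, $T_c\sim\nu$ [2].

## IV. The Critical Behavior at Finite Temperature

### A. The Nonlinear Response

Let $1<\nu<\infty$. When $P(k)\sim P_0k^{-\gamma}$ we put $p=\gamma-2$ and $c=P_0/(p\langle k\rangle)$, so that $\Pr(n>x)\sim cx^{-p}$. Define an exponent $\delta$ and a function $\Psi$ in three cases:

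$$\begin{array}{lll}
\text{(i) }\langle k^4\rangle<\infty: & \delta=3, & \Psi(y)=gy^2,\quad g=g_1+g_2;\\[2pt]
\text{(ii) }\gamma=5: & \delta=3, & \Psi(y)=cy^2\ln(1/y);\\[2pt]
\text{(iii) }3<\gamma<5: & \delta=p, & \Psi(y)=gy^{p-1},\quad g=c\int_0^\infty x^{-p}\tanh^2x\,dx .
\end{array}\tag{11}$$

The constants of case (i), evaluated at $K_c$, are

$$g_1=\mathbb E\Big[\tbinom n3(3a^2-b)\Big],\qquad g_2=\frac{\nu_2^2}{1-\lambda_2},\qquad\nu_2=\mathbb E[n(n-1)a^2],\qquad\lambda_2=\mathbb E[na^2].$$

Here $g_1\ge0$ by Lebowitz, and $g_2>0$. In all three cases $\lambda_2$ stays bounded away from 1 near $K_c$, because $a<1$ and $\lambda(K_c)=1$.

All limits in this section are taken as $(K,H)\to(K_c,0)$ with $y>0$. As in [5], we control errors by truncated moments. Let

$$V=V(y)=\mathbb E[n\min(1,ny)].$$

This is of order $y^{p-1}$ for $p<2$, of order $y\ln(1/y)$ for $p=2$, and of order $y$ otherwise. Hence $y=O(V)$ and $V^2=O(\Psi)$. In cases (ii) and (iii), both $V^2$ and $V(CyV)$ are $o(\Psi)$.

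One estimate will serve for $t$ and for its derivatives.

**Lemma.** *Let $d\ge0$ be a function of a branch, with $0<\mathbb Ed<\infty$, and let $d_j$ be its values on the sub-branches. Suppose that, with a fixed constant $C$,*

$$d=\sigma+\sum_jA_jd_j,\qquad a-3\mu_j-3\eta\le A_j\le a,\qquad0\le\sigma\le C(1+t/y)\,\mathbb E\sigma .\tag{12}$$

*Then $\mathbb E\sigma=o(\mathbb Ed)$ and $\mathbb E[td]=O(V)\,\mathbb Ed$. Moreover, for fixed $0<s\le1$,*

$$\mathbb E\sum_j\big[a-(\partial_jM)(st_1,\dots,st_n)\big]d_j\ \sim\ \delta s^{\delta-1}\Psi(y)\,\mathbb Ed .\tag{13}$$

The choice $d=t$ satisfies (12), with $A_j=\int_0^1(\partial_jM)(st)\,ds$ and $\sigma=t-M=\eta(1-M^2)/(1+\eta M)$.

*Proof.* The pair $(t_1,d_1)$ is independent of $(n,\mu,v)$, and $\mathbb E[n\mu]\le V$ by (3). Averaging (12) gives $\mathbb Ed\ge\mathbb E\sigma+(\lambda-3V-3\nu\eta)\mathbb Ed$, so $\mathbb E\sigma=o(\mathbb Ed)$. For $d=t$ this says $\eta=o(y)$.

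Since $t\le\eta+\mu+at_1$,

$$\mathbb E\Big[t\,a\sum_jd_j\Big]\le(\lambda\eta+V)\,\mathbb Ed+\lambda_2\,\mathbb E[td].\tag{14}$$

Multiply (12) by $t$ and use $\lambda_2<1$. For $d=t$ we have $\mathbb E[t\sigma]\le\eta y$, and so $y_2:=\mathbb Et^2=O(yV)$. For general $d$ this gives $\mathbb E[t\sigma]=O(V)\mathbb E\sigma$, and then $\mathbb E[td]=O(V)\mathbb Ed$.

By (2), the left side of (13) is $U\,\mathbb Ed+R$, where

$$U=\mathbb E[n\mu^2]-\mathbb E[n(q-a)],\qquad R=\mathbb E\big[nvd_1\big(1-(1+s\mu t_1)^{-2}\big)\big].$$

In these two expressions $\mu,q,v$ are evaluated at $st$. We have $R\le2V\,\mathbb E[td]=O(V^2)\mathbb Ed$, and $\mathbb E[n(q-a)]=O(y^2)$ by (4) and (5). Both terms are negligible in cases (ii) and (iii). From $\mu^2\le\min(1,s^2e_1^2)$ we also get

$$\mathbb E[\mu^2\mid n]\le\min(1,ny_2)+\min(1,n^2s^2y^2).\tag{15}$$

In cases (ii) and (iii), the first term contributes $V(y_2)=o(\Psi)$ to $U$.

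*Case (ii).* The second term of (15) contributes $3cs^2y^2\ln(1/y)[1+o(1)]$. For a lower bound, use $\mathbb E[\mu^2\mid n]\ge\mathbb E[\mu\mid n]^2$ and (3) on the range $n\le\epsilon/y$. Since $a_n\to1$, this gives at least the same quantity times $e^{-2\epsilon}$. Now let $\epsilon\to0$.

*Case (iii).* By (15), the ranges $ny<\epsilon$ and $ny>1/\epsilon$ contribute $O(\epsilon^{3-p}+\epsilon^{p-1})\Psi+o(\Psi)$. In between, let $ny\to x$. Then $ny_2\to0$, so $\sum t_j\to x$ and $\sum t_j^2\to0$ in probability. Also $\theta^2\to1$ by (5), so (1) gives $\mu\to\tanh sx$. Therefore

$$U\sim cp\,(sy)^{p-1}\int_0^\infty x^{-p}\tanh^2x\,dx=ps^{p-1}\Psi .$$

*Case (i).* Here $V\asymp y$, and $\mathbb E[n\mu^2]=O(y^2)$ by (15). Also $\mathbb E[na\mu]\sim\nu_2y$ at $s=1$, by (3) and dominated convergence. Equations (2) and (12) imply

$$|MA_1-a(\mu+at_1)|\le6(\mu+t_1)(\mu+\eta).$$

Multiplied by $nd_1$, the right side has mean $O(y^2)\mathbb Ed$. Recall that $t-M\le\eta=o(y)$ and $\mathbb E[t\sigma]=o(y)\mathbb Ed$. Multiplying (12) by $t$ now gives

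$$\mathbb E[td]\sim wy\,\mathbb Ed,\qquad w=\nu_2/(1-\lambda_2).$$

In particular $y_2\sim wy^2$.

For fixed $n$, Eq. (1) and its analogue for $q$ give, in the variables $st_2,\dots,st_n$,

$$\mu^2=a^2e_1^2+O(e_1^2e_2),\qquad q-a=(b-a^2)e_2+O(e_2^2).$$

Both errors have mean $O(y^3)$. The bounds (4) and (15) allow dominated convergence in $n$, so $U\sim s^2y^2(3g_1+g_2)$.

Finally, $v[1-(1+s\mu t_1)^{-2}]=2as\mu t_1+O(\mu^2t_1)$, which gives $R\sim2s^2g_2y^2\,\mathbb Ed$. Thus $U\,\mathbb Ed+R\sim3s^2gy^2\,\mathbb Ed$. ∎

### B. The Equation of State

Take $d=t$ in (13) and integrate over $s$. The integrand increases with $s$, so dominated convergence gives $\lambda y-\mathbb EM\sim y\Psi$.

Since $H=o(y)$, we also have $y-\mathbb EM=H+O(Hy_2+H^2y)=H+o(y\Psi)$. Together with (8), this yields

$$\boxed{\,H+(\lambda-1)y=y\,\Psi(y)\,[1+o(1)],\qquad\tilde m\sim2y\,}\tag{16}$$

along any approach to the critical point with $y>0$.

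### C. Susceptibility and Specific Heat

An asymptotic relation cannot simply be differentiated, so we differentiate the recursion instead. We first check that $\bar v:=\mathbb E[nv]$ is below 1, locally uniformly in a punctured neighborhood of the critical point.

If $\lambda<1$, this follows from $\bar v\le\lambda$. Otherwise $y>0$ and $\bar v=\lambda-U$, with $U$ taken at $s=1$. Equation (16) gives $\lambda-1\le\Psi[1+o(1)]$. On the other hand, $U\sim\delta\Psi$ in cases (ii) and (iii), and $U\sim\Psi+2g_1y^2$ in case (i).

This proves the claim unless $g_1=0$. By the strict Lebowitz inequality, $g_1=0$ requires $n\le2$ always. In that case $t_1v_1=M$ for $n=1$, and $t_1v_1+t_2v_2=M(1-a^2t_1^2t_2^2)$ for $n=2$. Averaging gives $y\bar v\le y-C'y^5$ with $C'>0$, as needed.

Now subtract (7) at two nearby values of $K$ or of $\eta$. The difference quotient $d$ of $t$ obeys $d=\sigma+\sum_jA_jd_j$. Here $\sigma$ is bounded and $0\le A_j\le v_j$, with $v_j$ taken at the smaller parameter. The map $d\mapsto\sum_jA_jd_j$ therefore has $L^1$ norm at most $\bar v<1$, so $t$ is locally Lipschitz in $L^1$.

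It follows that $\sigma$ and $A_j$ converge boundedly, in probability, to the partial derivatives of (7). The Neumann series for $d$ then converges term by term. Thus $t$ is differentiable in $L^1$, from the right at $H=0$.

Both derivatives that we need satisfy (12).

- For $d=\partial_\eta t$, we have $\sigma=(1-M^2)/(1+\eta M)^2$, so $\mathbb E\sigma\to1$. Also $A_j=f\,\partial_jM$ with $f=(1-\eta^2)/(1+\eta M)^2$, and $0\le1-f\le3\eta t$.
- For $d=\partial_Kt$ at $H=0$, we have $A_j=\partial_jM$ and $\sigma=\partial_KM\le Ct$. For fixed $n$, $\sigma=(\partial_Ka)e_1+O(e_2)$. Hence $\mathbb E\sigma\sim\lambda'y$ by (5) and dominated convergence.

Average (12) and apply (13) at $s=1$. By (14), replacing $f$ by 1 costs only $O(\eta V)\mathbb Ed=o(\Psi)\mathbb Ed$. Therefore

$$\mathbb Ed\sim\frac{\mathbb E\sigma}{\delta\Psi+1-\lambda}.\tag{17}$$

The $o(\Psi)$ errors are harmless because, by (16), the denominator is at least $(\delta-1)\Psi[1-o(1)]$.

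In (8), each partial derivative of $t\oplus M$ differs from 1 by at most a multiple of the other, independent, variable. Hence

$$\tilde\chi\sim\frac2{\delta\Psi(y)+1-\lambda}.\tag{18}$$

For $T>\tilde T_c$ and $H=0$ we have $t=0$, and the same differentiation gives exactly $\tilde\chi=(1+\lambda)/(1-\lambda)$. For $T<\tilde T_c$ and $H=0$, Eq. (16) gives $\Psi\sim\Lambda\tau$. So at zero field

$$\tilde\chi\sim\frac2{\Lambda|\tau|}\quad(T\downarrow\tilde T_c),\qquad\tilde\chi\sim\frac2{(\delta-1)\Lambda\tau}\quad(T\uparrow\tilde T_c).\tag{19}$$

For the energy, let $\hat Z=\langle\prod_{j=0}^n(1+\theta t_j)\rangle_0=Z(1+t_0M)$. The pair correlations of the clique sum to $\binom k2a+\partial_K\ln\hat Z$, so

$$\tilde u=\nu-\lambda-\mathbb E\Big[\frac2k\,\partial_K\ln\hat Z\Big].$$

Above $\tilde T_c$ the zero-field specific heat is therefore exactly $K^2\lambda'$.

Below $\tilde T_c$, put $\Delta\tilde C=\tilde C-K^2\lambda'$. We use $\partial_{t_0}\ln\hat Z=M/(1+t_0M)$ and the symmetry among the $k$ spins. With $d_0=\partial_Kt_0$,

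$$K^{-2}\Delta\tilde C=\mathbb E\Big[\frac2k\,\partial_K^2\ln\hat Z\Big]+2\,\mathbb E\Big[\frac{d_0\,\partial_KM}{(1+t_0M)^2}\Big].$$

By (5), $|\partial_K^2\ln\hat Z|\le C\omega_n(1-1/\hat Z)\le C\omega_ne_2$, so the first term is $O(y^2)$. The second is asymptotic to $2\lambda'y\,\mathbb Ed$, because $\mathbb E[td]=o(\mathbb Ed)$. Equation (17) then gives

$$\Delta\tilde C\sim\frac{2\Lambda y^2}{(\delta-1)\tau}.\tag{20}$$

### D. The Three Cases

It remains to insert (11) into (16) and (20). In each display, the first two relations hold at $H=0$ as $\tau\downarrow0$, and the third at $\tau=0$ as $H\downarrow0$. The susceptibility is given by (19).

#### 1. The case $\gamma>5$

For every distribution with $\langle k^4\rangle<\infty$,

$$\tilde m\sim2\Big(\frac{\Lambda\tau}g\Big)^{1/2},\qquad\Delta\tilde C\to\frac{\Lambda^2}g,\qquad\tilde m\sim2\Big(\frac Hg\Big)^{1/3}.$$

As a check, take the Bethe lattice of degree 3. At $H=0$, Eq. (7) gives $y^2=(2a-1)/a\sim2(\lambda-1)$, in agreement with $g_1=0$ and $g_2=1/2$.

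#### 2. The case $\gamma=5$

$$\tilde m\sim2\Big(\frac{2\Lambda\tau}{c\ln(1/\tau)}\Big)^{1/2},\qquad\Delta\tilde C\sim\frac{2\Lambda^2}{c\ln(1/\tau)},\qquad\tilde m\sim2\Big(\frac{3H}{c\ln(1/H)}\Big)^{1/3}.$$

#### 3. The case $3<\gamma<5$

$$\tilde m\sim2\Big(\frac{\Lambda\tau}g\Big)^{\frac1{\gamma-3}},\qquad\Delta\tilde C\sim\frac{2\Lambda^2}{(\gamma-3)g}\Big(\frac{\Lambda\tau}g\Big)^{\frac{5-\gamma}{\gamma-3}},\qquad\tilde m\sim2\Big(\frac Hg\Big)^{\frac1{\gamma-2}}.$$

The disagreement with [1] can be traced to its small-field expansion. There, the temperature derivative of the linear coefficient and the quadratic coefficient of the energy are both assigned the order $\langle k^4\rangle$. Both are in fact proportional to $\lambda'$. This is finite by (5), since a frozen clique barely responds to a change of temperature.

## V. The Case $2<\gamma\le3$

Let $P(k)\sim P_0k^{-\gamma}$, with $p$ and $c$ as before, so that $0<p\le1$. The system is now ordered at every temperature. We fix $h\ge0$, so that $H=hK$, and let $K\to0$.

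### A. General Arguments

Let $m_0(x)$ be the Curie–Weiss magnetization, the largest root of $m_0=\tanh(xm_0)$. If $Kn\to x\in(0,\infty)$ and $e_1=o(n)$, then

$$M_n(t)-m_0\tanh\Big(\sum_j\operatorname{artanh}(m_0t_j)\Big)\to0,\qquad m_0=m_0(x).\tag{21}$$

To see this, pair $\theta$ with $-\theta$ in (1). Then $M$ is an average of $|\theta|\Phi(|\theta|)$, where $\Phi(\theta)=\tanh\sum_j\operatorname{artanh}(\theta t_j)$. The average is over the law of $\theta$, reweighted by a factor at most $\exp(e_1)$.

By Laplace's method, $|\theta|$ lies near $m_0(x)$ except with probability exponentially small in $n$. The reweighting does not affect this. Finally, $\Phi(\theta)$ is the $K\to\infty$ limit of $M_n(\theta t)$, so it is concave. Thus $\theta\Phi(\theta)$ has Lipschitz constant at most 2, and (21) follows.

By (6), cliques with $Kn\le\frac12$ contribute at most $2y\,\mathbb E[Kn;\,Kn\le\frac12]=o(y)$ to $\mathbb EM$. Hence

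$$y\le\eta+o(y)+\Pr(Kn>\tfrac12),\qquad\text{so}\qquad y=O(K^p).$$

Cliques with $Kn>L$ contribute at most $[c+o(1)](K/L)^p$. For the remaining ones, $e_1/n$ has mean $y\to0$, so (21) holds in probability.

For a lower bound on $y$, Eqs. (9) and (6) give $\mathbb E[ne^{-ny};\,Kn\ge4]\le2$. If $y/K\to y_0<\infty$ along a subsequence, then for every $L>4$ the left side is at least

$$[1+o(1)]\,cpK^{p-1}\int_4^Lx^{-p}e^{-xy_0}dx .$$

It follows that $y/K\to\infty$ for $p<1$, and that $\liminf y/K>0$ for $p=1$.

### B. The Case $2<\gamma<3$

When $Kn\to x$, the sum $e_1$ has mean $ny\to\infty$ and variance at most $ny$. So $e_1\to\infty$ in probability, and (21) gives $M\to m_0(x)$. Since $\eta=o(K^p)$,

$$y\sim\mathbb EM\sim cK^p\int_1^\infty m_0(x)\,px^{-p-1}dx .$$

Now $m_0(x)>z$ exactly when $x>\operatorname{artanh}(z)/z$, and $\tilde m=y+\mathbb EM+O(y^2)$. Hence, for every fixed $h\ge0$,

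$$\tilde m\sim\frac{2c}{T^{\gamma-2}}\int_0^1\Big(\frac z{\operatorname{artanh}z}\Big)^{\gamma-2}dz .\tag{22}$$

The magnetization comes from the cliques that are below their own Curie temperature, and these all point the same way.

### C. The Case $\gamma=3$

Call a branch *large* if its first clique has $Kn>1$. This has probability $\sim cK$. Conditionally on it, $Kn$ converges in law to a variable $X$ with $\Pr(X>x)=1/x$ for $x\ge1$. Along a subsequence, the conditional law of $t$ converges to that of some $W\in[0,1]$.

Since $m_0(x)=0$ for $x\le1$, the other branches contribute $o(K)$ to $\mathbb EM$. They therefore contribute $hK+o(K)$ to $\mathbb Et$, and $o(K)$ to $\mathbb Et^2$.

In a clique with $Kn\to x$, the branches that are not large thus add $hx\,m_0(x)$ to the sum in (21). The number of large branches is asymptotically Poisson with mean $cx$. Consequently

$$W\overset{d}{=}m_0(X)\tanh\Big(hXm_0(X)+\sum_{j=1}^{\mathcal N}\operatorname{artanh}[m_0(X)W_j]\Big),\tag{23}$$

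where $\mathcal N$ is Poisson with mean $cX$, and the $W_j$ are independent copies of $W$. Also $y/K\to h+c\,\mathbb EW$. We have $\mathbb EW>0$: for $h>0$ this follows from (23), and for $h=0$ from the lower bound on $y/K$.

Equation (23) has only one solution with $\mathbb EW>0$. To prove this, iterate it from the constant 1. The iterates decrease to a solution $W^+$ that dominates every other, so we may couple $W\le W^+$.

Put $z_j=\operatorname{artanh}(m_0W_j)$, and let $z$ be the whole argument of the tanh in (23). On the segment from $(W_j)$ to $(W_j^+)$, the derivative of the right side in the $j$th variable is at most $v_j=m_0^2\operatorname{sech}^2(z-z_j)$. This does not involve $W_j$, so

$$\mathbb E(W^+-W)\le\bar v\,\mathbb E(W^+-W),\qquad\bar v=\mathbb E\sum_jv_j .$$

Next, we have

$$\sum_j\tanh z_j\operatorname{sech}^2(z-z_j)\le\tanh z ,$$

with strict inequality when two of the $z_j$ are positive. This follows by induction from $\cosh(\alpha+\beta)\ge\cosh\alpha\cosh\beta$ for $\alpha,\beta\ge0$, together with

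$$\xi(1-\xi'^2)+\xi'(1-\xi^2)=(\xi\oplus\xi')(1-\xi^2\xi'^2).$$

Multiplying by $m_0$ and averaging gives $\bar v\,\mathbb EW<\mathbb EW$. So $\bar v<1$, and $W=W^+$.

All subsequential limits therefore agree, and

$$\tilde m\sim\frac{h+2c\,\mathbb EW}{T}.\tag{24}$$

For comparison, the spontaneous magnetization on $G$ is predicted to decay exponentially in $T$ at $\gamma=3$, and as $T^{-1/(3-\gamma)}$ for $2<\gamma<3$ [2,3].

## VI. Conclusion

For $\gamma>3$, the Ising model on the edge-dual obeys the equation of state (16) and has the exponents of the underlying network. A large clique is frozen and acts as a single spin of high degree. The edge-dual has degree exponent $\gamma-1$ [10], so its critical behavior differs from that of a tree-like network with the same degrees when $3<\gamma\le6$.

The finite size at which a clique freezes, $k\approx T$, matters when the temperature is high. It produces the rapid divergence (10) of the critical temperature and the slow decay (22), (24) of the magnetization. For $\gamma\le3$ we have determined only the magnetization; the specific heat and zero-field susceptibility in that range remain open.
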